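\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\zz}{\mathfrak z}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sll}{\mathfrak{sl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Degenerated symplectic leaves and reflections]
{Degenerated symplectic leaves in Dubrovin--Ugaglia Poisson manifolds
and products of reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self--contained proof of the theorem of Chekhov and
Mazzocco on the dimension of the Dubrovin--Ugaglia symplectic leaves which
arise from a surface with one or two holes, and from a sphere with one hole
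and $n$ orbifold points. We compute the rank of the bracket at any Stokes
matrix from the centraliser of a product of reflections. In the geometric
cases this centraliser is read off from triangular $2\times2$ matrices. The
proof gives the dimension for all real shear coordinates, including those at
which it drops below the generic value.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the space of {\it Stokes matrices}, that is, complex
unipotent upper--triangular $n\times n$ matrices $S=(s_{ij})$, with the
{\it Dubrovin--Ugaglia bracket}
\begin{equation}\label{eq:DU}
\begin{aligned}
\{s_{ik},s_{jl}\}&=0, && i<k<j<l\ \hbox{ or }\ i<j<l<k,\\
\{s_{ik},s_{jl}\}&={\rm i}\pi\,(s_{ij}s_{kl}-s_{il}s_{jk}), && i<j<k<l,\\
\{s_{ik},s_{kl}\}&=\tfrac{{\rm i}\pi}{2}(s_{ik}s_{kl}-2s_{il}), && i<k<l,\\
\{s_{ik},s_{jk}\}&=\tfrac{{\rm i}\pi}{2}(2s_{ij}-s_{ik}s_{jk}), && i<j<k,\\
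\{s_{ik},s_{il}\}&=\tfrac{{\rm i}\pi}{2}(2s_{kl}-s_{ik}s_{il}), && i<k<l.
\end{aligned}
\end{equation}
These relations are known from $2+1$--dimensional gravity \cite{NRZ}, from
Frobenius manifolds \cite{Dub,Ug} and from the groupoid of triangular
bilinear forms \cite{Bondal}. We write $\mathcal L_S$ for the symplectic
leaf through $S$.

Up to a constant factor, (\ref{eq:DU}) is also the Goldman bracket of certain
geodesic length functions $G_{ij}$ in two situations. The first, called the
$CFP$ case, is a surface of genus $\left[\frac{n-1}{2}\right]$ with one hole
for $n$ odd and two holes for $n$ even \cite{ChF}. The second, called the
$\mathcal A_n$ case, is a sphere with one hole and $n$ orbifold points of
order two \cite{Ch}. The main theorem of Chekhov and Mazzocco
\cite[Theorem 4.1]{CM} states that for $s_{ij}=G_{ij}$
\begin{equation}\label{eq:CM}
\dim_\C\mathcal L_S=\left\{\begin{array}{ll}
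3n-7&\hbox{in the $CFP$ case, $n$ odd,}\\
3n-8&\hbox{in the $CFP$ case, $n$ even,}\\
2(n-2)&\hbox{in the $\mathcal A_n$ case.}
\end{array}\right.
\end{equation}
These numbers are the real dimensions of the Teichm\"uller spaces with fixed
perimeters of the holes. The proof in \cite{CM} rests on a corrected version
of Bondal's formula \cite{Bondal} for $\dim\mathcal L_S$ in terms of the
Jordan form of $S^{-T}S$. That Jordan form is then found in four separate
cases, by continuing the shear coordinates to special complex values and
evaluating $n\times n$ determinants.

The closest later work is by Fan and Whang \cite{FW}. They identify the moduli
of points on the complex three--sphere with the $SL_2$ character variety of
the $CFP$ surface, match the Coxeter invariant with the boundary monodromy,
and compare Poisson structures. This simplifies parts of \cite{CM} by linking
Stokes matrices to the geometry of character varieties. Cluster descriptions
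of the geometric leaves are studied in \cite{B+,Choi}.

Here we compute the rank of (\ref{eq:DU}) directly. If $S+S^T$ has rank $r$,
then $S$ defines $n$ reflections in an $r$--dimensional space, and we show that
$$
\dim_\C\mathcal L_S=n(r-1)-\frac{r(r-1)}{2}-\dim\zz,
$$
where $\zz\subset\so(r)$ is the centraliser of their product. The three
numbers in (\ref{eq:CM}) come from $(r,\dim\zz)=(4,1)$, $(4,2)$ and $(3,1)$.
The argument is linear algebra throughout. It needs no Jordan forms,
invariant theory or character varieties, and it does not use the Goldman
bracket.

No genericity assumption is stated in \cite[Theorem 4.1]{CM}. We prove that
none is needed in the $\mathcal A_n$ case, or in the $CFP$ case with $n=3,4$.
In the $CFP$ case with $n\geq5$, formula (\ref{eq:CM}) can only be meant
generically: we show that it fails exactly on the proper subset where
$S+S^T$ has rank three, and that the dimension there is $2(n-2)$.

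Several ingredients are borrowed. The reflections attached to $S$, and the
factorised form of the bracket, come from \cite{Dub,Ug}; see also
\cite[Remark 2.2]{CM}. The view of the $G_{ij}$ as scalar products in dimension
three or four is in \cite{NRZ,CM}. The passage from a product of reflections
to the boundary monodromy, in Lemma \ref{lm:z}, is an infinitesimal form of the
one in \cite{FW}. The skew form of Section \ref{se:DU} is modelled on the
fusion term of \cite{FR,AKM}. Our contribution is the direct computation of its
radical, and the deduction of (\ref{eq:CM}) from it.

The rank formula is proved in Section \ref{se:DU}. Section \ref{se:geo} fixes
the expressions for the geodesic functions. Section \ref{se:leaves} contains the
statement and proof of the main result, Theorem \ref{th:main}, and
Section \ref{se:con} comments on complex shear coordinates.

\section{Rank of the Dubrovin--Ugaglia bracket}\label{se:DU}

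In this section $S$ is an arbitrary Stokes matrix, $G=S+S^T$ and $r=\rk G$.
The dimension of $\mathcal L_S$ is the rank of the matrix of brackets
$\{s_{ik},s_{jl}\}$ at $S$.

\subsection{Reflections}
Let $V$ be a complex vector space with a nondegenerate symmetric form
$(\cdot,\cdot)$, spanned by vectors $v_1,\dots,v_n$ such that
$(v_i,v_j)=G_{ij}$. One may take $V=\C^n/\ker G$, and in any case $\dim V=r$.
Since $(v_i,v_i)=2$, the maps
$$
\rho_i(x)=x-(x,v_i)v_i
$$
are reflections. Put
$$
c=\rho_1\cdots\rho_n,\qquad \zz(V)=\{\xi\in\so(V)\mid c\,\xi=\xi\,c\}.
$$

\begin{theorem}\label{th:rank}
For every Stokes matrix $S$,
\begin{equation}\label{eq:rank}
\dim_\C\mathcal L_S=n(r-1)-\frac{r(r-1)}{2}-\dim\zz(V).
\end{equation}
\end{theorem}

We equip $\g=\so(V)$ with the form
$\langle\xi,\eta\rangle=-\frac12\Tr(\xi\eta)$, and define $u\wedge v\in\g$ by
$(u\wedge v)x=(v,x)u-(u,x)v$. Then
\begin{equation}\label{eq:wedge}
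\langle\xi,u\wedge v\rangle=(u,\xi v),
\end{equation}
so the form is nondegenerate. The involution $\theta_i(\xi)=\rho_i\xi\rho_i$
preserves it, and gives an orthogonal splitting $\g=\kk_i\oplus\pp_i$ into the
eigenspaces for $+1$ and $-1$. An element $\xi\in\g$ commutes with $\rho_i$ if
and only if it preserves the line $\C v_i$. As $(\xi v_i,v_i)=0$, this gives
$$
\kk_i=\{\xi\in\g\mid\xi v_i=0\}\cong\so(v_i^\perp),\qquad \dim\pp_i=r-1.
$$

\subsection{Proof of Theorem \ref{th:rank}}
We write the bracket as a skew form on a subspace $M\subset\g^n$, and then
compute the dimension of $M$ and the radical of the form.

\vskip 2mm\noindent{\it The skew form.}
Let $\epsilon_{ij}={\rm sign}(j-i)$, with $\epsilon_{ii}=0$, and set
$$
\omega(a,a')=\sum_{i,j}\epsilon_{ij}\langle a_i,a'_j\rangle,\qquad a,a'\in\g^n.
$$
For $i<k$ let $m^{ik}\in\g^n$ have the entry $v_i\wedge v_k$ in place $i$, the
entry $-v_i\wedge v_k$ in place $k$, and zeros elsewhere. By (\ref{eq:wedge}),
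$$
\omega(m^{ik},m^{jl})=
(\epsilon_{ij}-\epsilon_{il}-\epsilon_{kj}+\epsilon_{kl})\,
(G_{ij}G_{kl}-G_{il}G_{jk}).
$$
In the five lines of (\ref{eq:DU}) the first factor equals $0,2,1,1,1$
respectively. Since $G_{ii}=2$, we obtain
$$
\{s_{ik},s_{jl}\}=\tfrac{{\rm i}\pi}{2}\,\omega(m^{ik},m^{jl}).
$$
Hence $\dim\mathcal L_S$ is the rank of $\omega$ on the span $M$ of the $m^{ik}$.

\vskip 2mm\noindent{\it The space $M$.}
Let $M^\perp$ be the orthogonal complement of $M$ for the nondegenerate form
$\sum_j\langle a_j,b_j\rangle$ on $\g^n$. By (\ref{eq:wedge}), $b\in M^\perp$
if and only if
\begin{equation}\label{eq:skew}
(b_iv_i,v_k)+(v_i,b_kv_k)=0\qquad\hbox{for all } i,k.
\end{equation}
Suppose that (\ref{eq:skew}) holds. If $\sum t_iv_i=0$, then $\sum t_ib_iv_i$
is orthogonal to every $v_k$, and so vanishes. Thus $v_i\mapsto b_iv_i$ extends
to a unique linear map $\eta$ of $V$, and $\eta\in\g$ by (\ref{eq:skew}).
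Conversely, (\ref{eq:skew}) holds whenever such an $\eta\in\g$ exists. Therefore
\begin{equation}\label{eq:perp}
M^\perp=\{(\eta,\dots,\eta)\mid\eta\in\g\}\oplus(\kk_1\times\dots\times\kk_n).
\end{equation}
Taking complements, we find
$$
M=\Bigl\{a\in\pp_1\times\dots\times\pp_n\Bigm|\sum_j a_j=0\Bigr\},\qquad
\dim M=n(r-1)-\frac{r(r-1)}{2}.
$$

\vskip 2mm\noindent{\it The radical.}
An element $a\in M$ lies in the radical of $\omega|_M$ if and only if the
vector with entries $b_j=\sum_i\epsilon_{ij}a_i$ lies in $M^\perp$. By
(\ref{eq:perp}), this means that $b_j+2\xi\in\kk_j$ for all $j$, for some
$\xi\in\g$, which is then unique. Put $x_j=\xi+a_1+\dots+a_j$. Since
$\sum a_i=0$, we have $x_0=x_n=\xi$ and $b_j+2\xi=x_{j-1}+x_j$. So the radical
is isomorphic to the space of sequences $x_0,\dots,x_n$ in $\g$ such that
$$
x_0=x_n,\qquad x_j-x_{j-1}\in\pp_j,\qquad x_j+x_{j-1}\in\kk_j
\qquad(1\leq j\leq n).
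$$
The last two conditions together say exactly that $x_{j-1}=\theta_j(x_j)$.
Such a sequence is determined by $x_n$, and $x_0=x_n$ becomes
$c\,x_nc^{-1}=x_n$. The radical is thus isomorphic to $\zz(V)$, which proves
(\ref{eq:rank}).\hfill$\square$

\section{Geodesic length functions}\label{se:geo}

We now write down the functions $G_{ij}$ of \cite[Section 3]{CM}, for $n\geq3$.
They are traces of words in the matrices
$$
R=\begin{pmatrix}1&1\\-1&0\end{pmatrix},\quad
L=\begin{pmatrix}0&1\\-1&-1\end{pmatrix},\quad
X_t=\begin{pmatrix}0&-e^{t/2}\\e^{-t/2}&0\end{pmatrix},\quad
F=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
$$
which satisfy
\begin{equation}\label{eq:rel}
R^2=L,\qquad RL=-1,\qquad X_t^2=-1,\qquad X_tFX_t=X_{2t}.
\end{equation}

\subsection{The $CFP$ case}
The fat graph consists of two trees joined by $n$ edges. The joining edges carry
real shear coordinates $Z_1,\dots,Z_n$. The edges of the trees carry
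$Y_1,\dots,Y_{n-3}$ and $Y'_1,\dots,Y'_{n-3}$, where our $Y'_k$ is the
$Y_{n-3+k}$ of \cite{CM}. The path in the first tree from edge $1$ to edge $i$
has the matrix $A_i$, where $A_1=1$,
$$
A_i=(RX_{Y_1})\cdots(RX_{Y_{i-2}})\,L\quad(1<i<n),\qquad
A_n=(RX_{Y_1})\cdots(RX_{Y_{n-3}})\,R.
$$
Let $A'_i$ be the same word in the $Y'_k$. The function $G_{ij}$ belongs to the
loop which goes out along edge $j$ and returns along edge $i$:
\begin{equation}\label{eq:G}
G_{ij}=\Tr(\gamma_i^{-1}\gamma_j),\qquad
\gamma_i=A'_iX_{Z_i}A_i^{-1}\in SL_2(\mathbb R).
\end{equation}
For instance, when $1<i<j<n$, relations (\ref{eq:rel}) turn this into the word
used in \cite{CM},
$$
G_{ij}=\Tr\bigl(X_{Z_i}LX_{Y'_{i-1}}R\cdots RX_{Y'_{j-2}}L\,
X_{Z_j}RX_{Y_{j-2}}L\cdots LX_{Y_{i-1}}R\bigr).
$$

\subsection{The $\mathcal A_n$ case}\label{ss:An}
Here there is one tree, with $n$ pending edges, and $G_{ij}$ is minus the trace
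of the product of the $i$th and $j$th of the traceless matrices
$A_kX_{Z_k}FX_{Z_k}A_k^{-1}$. A traceless $\gamma\in SL_2$ satisfies
$\gamma^{-1}=-\gamma$. So by (\ref{eq:rel}) the $\mathcal A_n$ case is the
special case of (\ref{eq:G}) in which $Y'=Y$ and each $Z_k$ is doubled, as
observed in \cite[Remark 3.1]{CM}.

\begin{remark}
The matrices called $\gamma_i$ in \cite{CM} are ours multiplied on both sides
by $X_{Z_1/2}$ (by $X_{Z_1}$ in the $\mathcal A_n$ case), which does not change
(\ref{eq:G}). We have corrected two misprints. The turns on the two sides of
the edge $Z_n$ are $R$ and $L$, as the fat graph dictates. Also, the expression
$-\Tr(\gamma_i\gamma_j)$ for $G_{ij}$ requires traceless matrices; in the $CFP$
case the geodesic function is $\Tr(\gamma_i^{-1}\gamma_j)$.
\end{remark}

\section{Symplectic leaves through the geometric Stokes matrices}\label{se:leaves}

\begin{theorem}\label{th:main}
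Let $n\geq3$, and let $S$ be the Stokes matrix with entries $s_{ij}=G_{ij}$,
$i<j$, for arbitrary real shear coordinates.
\begin{enumerate}
\item In the $\mathcal A_n$ case, $\dim_\C\mathcal L_S=2(n-2)$.
\item In the $CFP$ case, $S+S^T$ has rank three or four, and
$$
\dim_\C\mathcal L_S=\left\{\begin{array}{ll}
3n-7&\hbox{if the rank is four and $n$ is odd,}\\
3n-8&\hbox{if the rank is four and $n$ is even,}\\
2(n-2)&\hbox{if the rank is three.}
\end{array}\right.
$$
For $n=3,4$ this agrees with (\ref{eq:CM}) at every point. For $n\geq5$ the
rank is four outside a proper real analytic subset, which contains the subspace
$Y'=Y$.
\end{enumerate}
\end{theorem}

Let $W$ be the space of complex $2\times2$ matrices. Write
$\bar x=\Tr(x)1-x$ for the adjugate of $x$, and give $W$ the nondegenerate
symmetric form $(x,y)=\Tr(\bar xy)$. By (\ref{eq:G}), $S+S^T$ is the Gram matrix
of $\gamma_1,\dots,\gamma_n\in W$. Let $\rho_i$ be the reflection of $W$ in
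$\gamma_i$, and let $\zz(W)$ be the centraliser of $\rho_1\cdots\rho_n$ in
$\so(W)$. Consider also the alternating products of $n$ factors
$$
h_+=\gamma_1\gamma_2^{-1}\gamma_3\cdots\gamma_n^{\pm1},\qquad
h_-=\gamma_1^{-1}\gamma_2\gamma_3^{-1}\cdots\gamma_n^{\mp1}.
$$
The theorem follows from Theorem \ref{th:rank} and the next two lemmas, which
are proved in subsections \ref{ss:pos} and \ref{ss:z}.

\begin{lm}\label{lm:pos}
None of $h_+$, $h_-$, $h_+h_-$ is a scalar matrix, and the Gram matrix of
$\gamma_1,\gamma_2,\gamma_3$ is invertible.
\end{lm}

\begin{lm}\label{lm:z}
The dimension of $\zz(W)$ is $1$ for $n$ odd and $2$ for $n$ even.
\end{lm}

\subsection{Proof of Lemma \ref{lm:pos}}\label{ss:pos}
Both statements come from the positivity of
\begin{equation}\label{eq:pos}
X_tL=\begin{pmatrix}e^{t/2}&e^{t/2}\\0&e^{-t/2}\end{pmatrix},\qquad
X_tR=\begin{pmatrix}e^{t/2}&0\\e^{-t/2}&e^{-t/2}\end{pmatrix}.
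\end{equation}
We have $\gamma_i=A'_iX_{Z_i}A_i^{-1}$,
$\gamma_i^{-1}=-A_iX_{Z_i}{A'_i}^{-1}$ and $A_1=A'_1=1$. Hence an alternating
product which starts with $\gamma_1^{\pm1}$ is, up to one factor $-1$ for each
inverse, a product of blocks
$$
X_{Z_i}A_i^{-1}A_j\qquad\hbox{or}\qquad X_{Z_i}{A'_i}^{-1}A'_j.
$$
Here $j$ is the index following $i$ in the product, and $j=1$ in the last block.
From (\ref{eq:rel}) we get
\begin{gather*}
A_1^{-1}A_2=L,\qquad A_i^{-1}A_{i+1}=-LX_{Y_{i-1}}L\quad(1<i<n-1),\\
A_{n-1}^{-1}A_n=-L,\qquad A_n^{-1}A_1=-L(X_{Y_{n-3}}L)\cdots(X_{Y_1}L),
\end{gather*}
and likewise for the $A'_i$. So each of $h_+$, $h_-$, $h_+h_-$ is, up to sign, a
nonempty product of matrices $X_tL$. By (\ref{eq:pos}) its upper right entry is
nonzero, which proves the first statement.

For the second, let $u=\gamma_1\gamma_2^{-1}$, $w=\gamma_3\gamma_1^{-1}$ and
$$
h=uwu^{-1}w^{-1}=\gamma_1\gamma_2^{-1}\gamma_3\gamma_1^{-1}\gamma_2\gamma_3^{-1}.
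$$
The blocks of $h$ have $(i,j)=(1,2),(2,3),(3,1)$, and each occurs once with
primes and once without. For $n>3$ we have $A_3^{-1}A_1=-RX_{Y_1}L$. Thus, for
all $n\geq3$, each block is a product of matrices (\ref{eq:pos}) times a sign, and
these signs cancel in pairs. There are three inverses, so $-h$ has nonnegative
entries and $\Tr h\leq0$. The traces of $u$, $w$ and $uw$ are $G_{12}$, $G_{13}$
and $G_{23}$, so the classical Fricke identity for a commutator in $SL_2$ reads
$$
\Tr h=G_{12}^2+G_{13}^2+G_{23}^2-G_{12}G_{13}G_{23}-2.
$$
The Gram determinant of $\gamma_1,\gamma_2,\gamma_3$ is therefore
$4-2\Tr h>0$.\hfill$\square$

\subsection{Proof of Lemma \ref{lm:z}}\label{ss:z}
For $p,q\in\sll_2$ the map $x\mapsto px-xq$ of $W$ is skew, and it vanishes only
if $p=q=0$. By counting dimensions, $\so(W)=\sll_2\oplus\sll_2$. The identity
$x\bar y+y\bar x=(x,y)1$ gives $\rho_i(x)=-\gamma_i\bar x\gamma_i$, whence
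$$
\rho_i(px-xq)=(\gamma_iq\gamma_i^{-1})\,\rho_i(x)-\rho_i(x)\,(\gamma_i^{-1}p\gamma_i).
$$
So conjugation by $\rho_i$ sends $(p,q)$ to
$(\gamma_iq\gamma_i^{-1},\gamma_i^{-1}p\gamma_i)$, and conjugation by
$\rho_1\cdots\rho_n$ sends it to
$$
(h_+ph_+^{-1},\,h_-qh_-^{-1})\quad\hbox{for $n$ even},\qquad
(h_+qh_+^{-1},\,h_-ph_-^{-1})\quad\hbox{for $n$ odd}.
$$
For $n$ even, $(p,q)$ is fixed if and only if $p$ commutes with $h_+$ and $q$
commutes with $h_-$. For $n$ odd, it is fixed if and only if $p$ commutes with
$h_+h_-$ and $q=h_-ph_-^{-1}$. The centraliser in $\sll_2$ of a non--scalar
matrix is a line, so Lemma \ref{lm:pos} completes the proof.\hfill$\square$

\subsection{Proof of Theorem \ref{th:main} in the $\mathcal A_n$ case}\label{ss:three}
Let $V\subset W$ be the span of the $\gamma_i$. By Lemma \ref{lm:pos}, either
$V=W$, or $V$ has the basis $\gamma_1,\gamma_2,\gamma_3$ and is nondegenerate. In
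both cases $\rk(S+S^T)=\dim V$, and Theorem \ref{th:rank} applies with
$v_i=\gamma_i$.

Suppose that $\dim V=3$. This holds whenever $Y'=Y$, and in particular in the
$\mathcal A_n$ case, because then all the $\gamma_i$ are traceless. Formula
(\ref{eq:rank}) becomes
$$
\dim_\C\mathcal L_S=2n-3-\dim\zz(V).
$$
The reflections $\rho_i$ preserve $V$ and fix $V^\perp$, so extension by zero
embeds $\zz(V)$ in $\zz(W)$. By Lemma \ref{lm:z}, $\dim\zz(V)\leq2$. A symplectic
leaf has even dimension, so $\dim\zz(V)=1$ and
$\dim_\C\mathcal L_S=2(n-2)$.\hfill$\square$

\subsection{Proof of Theorem \ref{th:main} in the $CFP$ case}
Rank three was treated in subsection \ref{ss:three}. If the rank is four, then
$V=W$ and (\ref{eq:rank}) gives
$$
\dim_\C\mathcal L_S=3n-6-\dim\zz(W).
$$
By Lemma \ref{lm:z} this is $3n-7$ for $n$ odd and $3n-8$ for $n$ even. For
$n=3,4$ these values equal $2(n-2)$, so the rank does not affect the answer.

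Let $n\geq5$. The rank is three exactly where the $4\times4$ minors of $S+S^T$
vanish. They are real analytic functions of the shear coordinates, so it is
enough to exhibit one point of rank four. Take $Y'_1=Y_1$ and $Y'_2\neq Y_2$. Then
$A'_i=A_i$ for $i\leq3$, so $\gamma_1,\gamma_2,\gamma_3$ are traceless. They are
linearly independent by Lemma \ref{lm:pos}. On the other hand,
$$
\Tr\gamma_4=\Tr\bigl(X_{Y_2}^{-1}X_{Y'_2}\,LX_{Z_4}L^{-1}\bigr)
=2e^{-Z_4/2}\sinh\frac{Y'_2-Y_2}{2}\neq0.
$$
Hence $\gamma_1,\dots,\gamma_4$ span $W$.\hfill$\square$

\section{Conclusion}\label{se:con}

Theorem \ref{th:main} gives the dimension of the leaf at every real point. Cusps
and holes of equal perimeter need no separate treatment, because the proof asks
only that the monodromies around the holes ($h_+$ and $h_-$ for $n$ even,
$h_+h_-$ for $n$ odd) be non--scalar. The drop in dimension along $Y'=Y$ reflects a
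symmetry: exchanging $Y$ and $Y'$ replaces $\gamma_i$ by $-\gamma_i^{-1}$ and leaves
$S$ unchanged.

The reality of the shear coordinates was needed only for Lemma \ref{lm:pos}. Its
proof shows that certain entire functions of these coordinates do not vanish at
real points. They are therefore nonzero on an open dense set of complex points,
and so is the Gram determinant of $\gamma_1,\dots,\gamma_4$ in the $CFP$ case with
$n\geq5$. Thus (\ref{eq:CM}) also holds for generic values of the complexified
shear coordinates of \cite{CM}.

\end{document}
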